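\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\Sin}{S^{\mathrm{in}}}
\newcommand{\Sout}{S^{\mathrm{out}}}

\title{Reconstructing random geometric graphs by linear programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
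\subjclass[2020]{05C80; 60D05; 90C05}

\begin{document}

\begin{abstract}
  We determine, up to a logarithmic factor, how accurately the vertices of a random geometric graph
  can be located from its adjacency matrix. For $n$ uniform points in a $d$-dimensional cube of volume $n$
  and connection radius $r = n^\alpha$, a polynomial time algorithm places every vertex within
  $r^{1-d} \log^{O(1)} n$ of its true position, and no estimator does better than $c\, r^{1-d} \log n$.
  In the plane, this lowers the error exponent of Dani, D\'iaz, Hayes and Moore
  from $\max(1/2 - 4\alpha/3,\, 0)$ to its optimal value $-\alpha$.
  We treat the entries of the adjacency matrix as one-bit measurements, solve a linear program in
  each neighborhood, and prove that its feasible cell is small. The local solutions are then
  combined in such a way that their errors cancel.
\end{abstract}

\maketitle

\section{Introduction}

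Many networks owe their structure to a hidden geometry, and one would like to read that geometry off the network.
The basic model is the random geometric graph, see \cite{Penrose}.
Fix a dimension $d \ge 2$, and draw points $x_1, \ldots, x_n$ independently and uniformly from the cube
$Q = [-L/2, L/2]^d$ of volume $L^d = n$. Two distinct vertices $i, j$ are adjacent, written $i \sim j$, if
$|x_i - x_j| \le r$. In the {\em reconstruction problem} one is given the graph and the radius $r$,
and has to produce estimates $\hat{x}_1, \ldots, \hat{x}_n$ with small {\em distortion}
$$
\dis(\hat{x}) = \min_\Phi \max_{i \le n} |\Phi \hat{x}_i - x_i|,
$$
where $\Phi$ runs over the symmetries of $Q$.
Locating the nodes of a sensor network from its connectivity is a typical application \cite{DPE, OMK}.

The graph retains a single bit of each distance. The known algorithms turn these bits back into distances
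by counting hops or common neighbors. In the plane their error bounds all exceed the unit spacing of the points,
and they are polynomially large when $r$ is a small power of $n$.
How much of this error is unavoidable?
There is one evident obstruction: a vertex can usually be moved by about $r^{1-d}$ before it gains or loses a neighbor.
We prove that this is essentially the only one.
{\em All vertices can be located at once almost as precisely as one vertex could be if the positions of all others were revealed.}

\subsection{Main results}

We approach the problem as Plan and Vershynin \cite{PV} approached one-bit compressed sensing.
They replaced a non-convex constraint by a linear one, and reduced the analysis of the resulting linear program
to bounding the diameter of a cell in a random hyperplane tessellation.
Our one-bit measurements are
$$
\omega_{ij} = -1 \quad \text{if } |x_i - x_j| \le r, \qquad \omega_{ij} = 1 \quad \text{if } |x_i - x_j| > r.
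$$
Suppose that rough positions $\tilde{y}_i$, accurate to within $\delta_0$, are available on a set $U$ of vertices of diameter $O(r)$.
We freeze the directions $e_{ij} = (\tilde{y}_i - \tilde{y}_j)/|\tilde{y}_i - \tilde{y}_j|$ and solve the linear program
\begin{equation} \label{eq:LP}
\text{find } (y_i)_{i \in U} \quad \text{such that} \quad
\begin{cases}
  \|y_i - \tilde{y}_i\|_\infty \le \delta_0 & \text{for all } i, \\
  \omega_{ij} \big( \ip{e_{ij}}{y_i - y_j} - r \big) \ge -\eta & \text{whenever } |\tilde{y}_i - \tilde{y}_j| \ge r/2.
\end{cases}
\end{equation}
The tolerances $\delta_0$ and $\eta$ are specified in \eqref{eq:parameters}.
Our algorithm solves \eqref{eq:LP} around every vertex and merges the solutions by averaging over a few scales.

\begin{theorem}[Reconstruction] \label{thm:main}
  For every $d \ge 2$ there are a constant $C$ and a randomized polynomial time algorithm with the following property.
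  Let $n$ be sufficiently large and $\log^C n \le r \le n^{1/d}/50$.
  With probability at least $1 - 1/n$, the output of the algorithm satisfies
  $$
  \dis(\hat{x}) \le \frac{(\log n)^{C \gamma}}{r^{d-1}}, \qquad \text{where } \gamma = \log \Big( \frac{\log n}{\log r} \Big).
  $$
\end{theorem}

\begin{theorem}[Lower bound] \label{thm:lower}
  For every $d \ge 2$ there is $c > 0$ such that, in the same range of $n$ and $r$,
  every estimator, efficient or not, satisfies
  $$
  \dis(\hat{x}) \ge \frac{c \log n}{r^{d-1}}
  $$
  with probability at least $1 - n^{-1/3}$.
\end{theorem}

When $r$ is a power of $n$, the exponent $\gamma$ is a constant, and we obtain:

\begin{corollary}[The optimal exponent] \label{cor:exponent}
  Let $r = n^\alpha$ with a fixed $\alpha \in (0, 1/d)$. The smallest distortion attainable with probability $1 - o(1)$
  is $n^{-(d-1)\alpha}$ up to a factor $\log^{O(1)} n$, and it is attained up to such a factor in polynomial time.
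\end{corollary}

\begin{remark}[Sparse graphs]
  Theorem~\ref{thm:main} also covers graphs of polylogarithmic degree.
  Their diameter is $n^{1/d - o(1)}$, yet the distortion is at most $\exp(C (\log\log n)^2)$.
\end{remark}

\begin{remark}[What is not claimed]
  We do not determine the power of the logarithm in Corollary~\ref{cor:exponent}.
  Also, the output need not realize the graph exactly: a pair whose distance is within
  $2\dis(\hat{x})$ of $r$ may end up on the wrong side of the threshold.
\end{remark}

\subsection{Prior work}

Deciding whether an arbitrary graph can be realized by points in the plane is NP-hard \cite{BK}.
Estimators based on graph distances were analyzed by Oh, Montanari and Karbasi \cite{OMK}
and by Arias-Castro et al. \cite{ACPV}.
For our model with $d = 2$, D\'iaz, McDiarmid and Mitsche \cite{DMM} achieved distortion about $r$ when $n^{3/14} \ll r \ll \sqrt{n}$.

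The closest work, and to our knowledge the strongest, is that of Dani, D\'iaz, Hayes and Moore \cite{DDHM}.
For $d = 2$ and $r = n^\alpha$ they achieve distortion $O(n^{1/2 - 4\alpha/3})$ if $\alpha < 3/8$
and $O(\sqrt{\log n})$ if $\alpha \ge 3/8$, and they extend their method to every fixed dimension.
They leave open whether the distortion can be reduced further, and what lower bound holds.
They also argue heuristically that the graph has realizations at distance of order $\sqrt{n}/r^2$ from the true one.
Corollary~\ref{cor:exponent} settles both questions, and shows that one can go below $\sqrt{n}/r^2$.
Our rough positions start from their idea of recognizing vertices far from the boundary and counting common neighbors.
Reconstruction under smooth connection probabilities is a different statistical problem, see \cite{HJM}.

Convex programming with connectivity constraints was proposed for networks with known anchors in \cite{DPE}.
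From \cite{PV} we take the linearization, the reduction to the size of a cell, and the splitting of a vector in the cell
into a center and a tail. The tessellation theorem of \cite{PV} itself does not apply here, since
our hyperplanes are dependent and each involves only two vertices.
Lemma~\ref{lem:center} is an infinitesimal and stable relative of the Beckman--Quarles theorem \cite{BQ}.
Averaging over many paths and working through a sequence of scales are familiar from
group synchronization on grids \cite{AMMSS}, and formula \eqref{eq:mds} is a variant of
landmark multidimensional scaling \cite{dST}.

\subsection{Notation and organization of the paper}

The constants $C, c, C_1, \ldots$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $d$.
The terms $o(\cdot)$ are uniform as $n \to \infty$.
We write $|\cdot|$ for the Euclidean norm, $B(x,t)$ for a closed ball, $\sigma$ for the uniform
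probability measure on the unit sphere, and $\avg$ for an arithmetic mean.
A vertex $i$ is said to lie in a set if $x_i$ does.
A {\em chart} of a vertex set $U$ is a family $y = (y_i)_{i \in U}$ of points of $\R^d$. Its error is
$\err(y) = \min_\Phi \max_{i \in U} |\Phi y_i - x_i|$, where $\Phi$ now runs over all isometries of $\R^d$.
We fix
\begin{equation} \label{eq:parameters}
\theta = \log^{-2} n, \qquad \tau = \log^{-C_1} n, \qquad \eta = r^{1-d} \log^{C_2} n, \qquad \delta_0 = r^{1 - d/2} \log n,
\end{equation}
and assume that $r \ge \log^{C_3} n$. The constants $C_1, C_2, C_3$ are chosen large, in this order.
All our tolerances exceed $n^{-C}$, so it suffices to compute with $O(\log n)$ bits of precision, and we ignore rounding.

Section~\ref{sec:strategy} derives Theorem~\ref{thm:main} from two results, one on short distances and one on passing to longer ones.
Section~\ref{sec:geometry} collects elementary facts about random point sets.
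The linear program is analyzed in Section~\ref{sec:tessellations}, and the merging procedure in Section~\ref{sec:cancellation}.
Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.
The probabilistic inequalities that we use are stated in the Appendix.

\section{Strategy of the proof} \label{sec:strategy}

Until Section~\ref{sec:lower}, the vertices form a Poisson process of intensity one in $Q$,
and {\em with high probability} means with probability $1 - O(n^{-3})$.
The original model is recovered by conditioning on having exactly $n$ vertices, an event of probability at least $c/\sqrt{n}$.
The algorithm gives the vertices independent uniform marks in $[0,1]$, and resolves every arbitrary choice by the order of the marks.

Our intermediate objects are estimates of distances. Let $A = A(d)$ be a sufficiently large constant.

\begin{definition}[Local estimator]
  A local estimator of range $\ell$ assigns a number $D(a,b) \in [0,\infty]$ to each ordered pair of vertices.
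  The values $D(a, \cdot)$ are computed, by a rule that depends only on $n$, $r$ and $d$, from the marked rooted graph induced on the vertices
  within $A\ell/r$ hops of $a$, and they are infinite outside this graph.
  Given deterministic numbers $\e$ and $\kappa$, the estimator succeeds with accuracy $\e$ and scale $\kappa$ if
  $D(a,b)$ is finite whenever $|x_a - x_b| \le \ell$, and every finite value satisfies
  $$
  \big| D(a,b) - \kappa |x_a - x_b| \big| \le \e.
  $$
\end{definition}

The scale $\kappa$ is not known to the algorithm.
If some step of a procedure below cannot be carried out, the procedure returns $\infty$.

The first ingredient comes from the linear program \eqref{eq:LP}.

\begin{theorem}[Short distances] \label{thm:short}
  There is a polynomial time local estimator of range $r$ which, with high probability,
  succeeds with accuracy $2\eta \log^2 n$ and scale $1$.
\end{theorem}

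Chaining these estimates across the cube in the obvious way would multiply the error bound by at least $L/r$.
However, a local estimator sees only the graph. Away from the boundary, its errors therefore form a random field with a finite range of dependence
whose law is invariant under isometries. Along straight paths with equal steps, the mean error amounts to a dilation,
which can be absorbed into $\kappa$. The fluctuations cancel when we average over a fan of such paths.
This gives the second ingredient.

\begin{theorem}[Extending the range] \label{thm:extend}
  Let $r \le \ell \le \sqrt{d} L$, $\e \le \ell^{1/6}$ and $\kappa \in [0.9, 1.1]$.
  Let $2 \le K \le \ell^{c_1}$ and $K\ell \le 2\sqrt{d} L$, where $c_1 > 0$ is a sufficiently small constant.
  From the values of a local estimator $D$ of range $\ell$ one can compute in polynomial time those of a local estimator $D'$ of range $K\ell$
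  for which the following holds with high probability.
  If $D$ succeeds with accuracy $\e$ and scale $\kappa$, then $D'$ succeeds with accuracy $C \e \log n$ and
  a deterministic scale $\kappa' = \kappa + O(\e/\ell)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start from Theorem~\ref{thm:short}, and apply Theorem~\ref{thm:extend} with $K = \min(\ell^{c_1}, 2\sqrt{d}L/\ell)$
until the range is at least $\sqrt{d} L$, the diameter of $Q$.
Each step but the last multiplies $\log \ell$ by $1 + c_1$. Since $\gamma \ge \log 2$, there are $O(\gamma)$ steps.
The condition $\e \le \ell^{1/6}$ holds initially, and it persists because $r^{c_1/6} \ge C \log n$.
The scale changes by $O(\gamma r^{-5/6}) = o(1)$ in total.

With probability $1 - O(\gamma n^{-3})$, we now know all distances, multiplied by a common factor $\kappa$, to within
$r^{1-d} (\log n)^{O(\gamma)} = o(L)$. Lemma~\ref{lem:trilateration} below turns them into a chart of all vertices, and
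Lemma~\ref{lem:fit} places this chart in $Q$. Each loses a constant factor.
Conditioning on the number of vertices leaves a failure probability below $1/n$.
\end{proof}

\section{Geometry of random point sets} \label{sec:geometry}

Call a set {\em simple} if it is the intersection of $Q$ with at most $2d+2$ sets, each defined by a
strict or non-strict polynomial inequality of degree at most two.

\begin{lemma}[Counting] \label{lem:counting}
  With high probability, the number of vertices in every simple set $F$ is
  $$
  \vol F + O\big( \sqrt{\vol F \cdot \log n} + \log n \big).
  $$
\end{lemma}

\begin{proof}
With high probability the total number of vertices is $n + O(\sqrt{n \log n})$.
Condition on this number and apply \eqref{eq:VC}; simple sets form a class of bounded VC dimension.
\end{proof}

All deterministic arguments below take place on the event of Lemma~\ref{lem:counting}. We record two consequences.
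First, every point of $Q$ is within $\log n$ of a vertex. By subdividing a segment, we see that
two vertices at distance $t$ are at most $1.01\, t/r + 1$ hops apart.
Second, for a unit vector $e$ consider the pieces of thin shells
\begin{align*}
\Sin(x,e,\vartheta) &= \{ x + tf :\; r - \eta < t \le r, \ |f| = 1, \ |f - e| \le \vartheta \}, \\
\Sout(x,e,\vartheta) &= \{ x + tf :\; r < t \le r + \eta, \ |f| = 1, \ |f - e| \le \vartheta \}.
\end{align*}
For $\tau/4 \le \vartheta \le 1$ their volume is at least $c \eta (r\tau)^{d-1} \ge \log^2 n$. Hence
\begin{equation} \label{eq:shells}
\text{every such piece that lies in $Q$ contains a vertex.}
\end{equation}

Next we pass from distances to coordinates. Let $U$ be a set of vertices of diameter at most $10\ell$, and let $z_0, \ldots, z_d \in U$.
Suppose that for all $i \in U$ and all $k$ we have a number $D(i,z_k)$ within $\e = o(\ell)$ of $\kappa |x_i - x_{z_k}|$,
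where $\kappa \in [0.9, 1.1]$. Define $\zeta_i \in \R^d$ by
$$
(\zeta_i)_k = \tfrac12 \big( D(i,z_0)^2 + D(z_k,z_0)^2 - D(i,z_k)^2 \big), \qquad k = 1, \ldots, d,
$$
and let $\Gamma$ be the symmetric part of the matrix with columns $\zeta_{z_1}, \ldots, \zeta_{z_d}$.
We call $(z_0, \ldots, z_d)$ an {\em $\ell$-frame} if $\Gamma \succeq c_0 \ell^2 I$, where $c_0 > 0$ is a small constant.
Frames can be found by exhaustive search.

\begin{lemma}[Trilateration] \label{lem:trilateration}
  For any $\ell$-frame, the chart $y_i = \Gamma^{-1/2} \zeta_i$ of $U$ satisfies $\err(y/\kappa) = O(\e)$.
  If $r \le \ell \le 8\sqrt{d} L$, $p \in Q$, and $U$ contains all vertices in $B(p, \ell/10)$, then some of these vertices form an $\ell$-frame.
\end{lemma}

\begin{proof}
Let $P$ be the matrix with rows $\kappa (x_{z_k} - x_{z_0})$. By polarization,
$\zeta_i = \kappa P (x_i - x_{z_0}) + O(\e \ell)$ and $\Gamma = P P^{\mathsf T} + O(\e \ell)$.
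For a frame this gives $\Gamma^{-1/2} = (P P^{\mathsf T})^{-1/2} + O(\e/\ell^2)$.
The first claim follows since $(P P^{\mathsf T})^{-1/2} P$ is orthogonal.
For the second, note that $Q \cap B(p, \ell/20)$ contains a regular simplex of side $c\ell$,
and take vertices within $\log n$ of its corners.
\end{proof}

Trilateration already extends the range of an estimator, though at a polynomial cost.

\begin{lemma}[Crude charts] \label{lem:crude}
  In the setting of Theorem~\ref{thm:extend}, suppose that $D$ succeeds.
  For each vertex $a$ one can compute a chart $y$ of a set that contains all vertices in $B(x_a, 3K\ell)$, with
  $\err(y/\kappa) \le K^{C} \e$. The computation uses only the values of $D$ between vertices within $CK\ell/r$ hops of $a$.
  The constant $C$ does not depend on $A$ or $c_1$.
\end{lemma}

\begin{proof}
Given vertices $i$ and $j$, look for an $\ell$-frame such that the estimated distances to its vertices from $i$, from $j$
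and from each other are at most $2\ell$. If there is one, trilaterate $i$ and $j$ and report the distance between their images.
The result is within $C\e$ of $\kappa |x_i - x_j|$. If $|x_i - x_j| \le 1.5\ell$, a suitable frame exists near the midpoint.
The search, including the choice of $j$, can be confined to vertices within $10\ell/r$ hops of $i$.
We have thus multiplied the range by $1.5$ and the error by a constant.

After $O(\log K)$ repetitions the range is at least $4K\ell$ and the error is $K^{O(1)} \e$, which is $o(\ell)$ if $c_1$ is small.
Now choose a $K\ell$-frame among the vertices at estimated distance at most $K\ell/2$ from $a$, and trilaterate all vertices
whose estimated distances to the frame are at most $4K\ell$. The numbers of hops used in the repetitions form a geometric series.
\end{proof}

The unknown scale and orientation are determined at the very end by the faces of the cube.

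\begin{lemma}[Fitting the cube] \label{lem:fit}
  Let $\eta \le \e = o(L)$, and let $y$ be a chart of all vertices with $\err(y/\kappa) \le \e$ for some $\kappa \in [0.9, 1.1]$.
  From $y$ and $\e$ one can compute in polynomial time an estimate with $\dis(\hat{x}) = O(\e)$.
\end{lemma}

\begin{proof}
Translate the chart into $B(0,CL)$. Among the similarities with ratio in $[1/2, 2]$ and translation part $O(L)$,
take a net of polynomial size that approximates each of them to within $n^{-2}$ on this ball.
Choose a member $S$ of the net with the largest ratio subject to $\|S y_i\|_\infty \le L/2 + 2\e$ for all $i$, and output $\hat{x}_i = S y_i$.

By assumption, some similarity $S_0$ of ratio $1/\kappa$ satisfies $|S_0 y_i - x_i| \le \e$ for all $i$,
and its approximation in the net is admissible. So $\Phi = S S_0^{-1}$ has ratio $\lambda \in [1 - \e/L, 3]$, and
$$
|\Phi x_i - \hat{x}_i| \le 3\e, \qquad \|\Phi x_i\|_\infty \le L/2 + 5\e.
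$$
In particular $\Phi(Q) \subset (1 + o(1)) Q$. A similarity of ratio at least one that maps a cube into itself is a symmetry of the cube.
By compactness, $\Phi$ is within $o(L)$ of a symmetry on $Q$, and we may assume that this symmetry is the identity.
Write $\Phi x = x + Ex + v$ and $M = L\|E\| + |v| = o(L)$.

By Lemma~\ref{lem:counting}, each point $p$ of the face $\{p_k = \pm L/2\}$ is within $O(L/\log n)$ of a vertex
whose distance to that face is at most $\eta$. Therefore $\pm (Ep + v)_k \le 6\e + o(M)$ on that face.
Maximizing over both faces, we get
$$
\frac{L}{2} \Big( E_{kk} + \sum_{j \ne k} |E_{kj}| \Big) + |v_k| \le 6\e + o(M).
$$
The columns of $I + E$ have norm $\lambda$, so $L E_{kk} \ge -\e - o(M)$.
These two inequalities, for all $k$, give $M \le C\e + o(M)$. Hence $M = O(\e)$.
\end{proof}

\section{Random hyperplane tessellations of the space of charts} \label{sec:tessellations}

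In this section we prove Theorem~\ref{thm:short}. Set $H = \lceil 26\sqrt{d} \rceil$ and $T = H + 2$.
A set $U$ of vertices is a {\em patch} with center $o \in \R^d$ if $B(o, 20r) \subset Q$, and $U$ contains
all vertices in $B(o, (T - \frac12) r)$ and none outside $B(o, Tr)$.

Each pair of vertices in \eqref{eq:LP} contributes a hyperplane in the space $\R^{d|U|}$ of charts,
and the bits $\omega_{ij}$ select a cell of the resulting tessellation. This cell is small modulo isometries.

\begin{theorem}[The feasible cell] \label{thm:cell}
  With high probability, the following holds for every patch $U$ and every chart $\tilde{y}$ of $U$ with $\err(\tilde{y}) \le \delta_0$.
  The program \eqref{eq:LP} is feasible, and every feasible $y$ satisfies $\err(y) \le \eta \log^2 n$.
\end{theorem}

To prove this, we split the displacement $u_i = y_i - x_i$ into a center and a tail.
The center is a smooth vector field. After normalization it belongs to a compact family that does not depend on $n$,
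and the measurements separate it from everything but the infinitesimal isometries.
The tail carries the oscillation of $u$ between nearby vertices.
Each measurement bounds this oscillation from one side only, so we control it by chaining measurements into directed paths.
We begin with the case in which only one vertex is free to move.

\subsection{Step 1: The cell of a single vertex}

\begin{lemma}[Locating one vertex] \label{lem:one}
  Let $\eta \le \delta \le r$, let $i$ be a vertex, and let $e_0$ be a unit vector with $B(x_i + re_0, r/T) \subset Q$.
  Suppose that $p \in \R^d$ satisfies, for every vertex $j$ in this ball,
  $$
  |p - x_j| \le r + \delta \quad \text{if } j \sim i, \qquad |p - x_j| \ge r - \delta \quad \text{otherwise.}
  $$
  Then $|p - x_i| \le C\delta$.
\end{lemma}

\begin{proof}
Put $v = p - x_i$, so that $|p - x_j|^2 - |x_i - x_j|^2 = |v|^2 - 2\ip{v}{x_j - x_i}$.
Let $e$ be a unit vector with $|e - e_0| \le 1/(2T)$.
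By \eqref{eq:shells} we can take $j$ in $\Sin(x_i, e, \tau)$, where the left side is at most $Cr\delta$,
and also in $\Sout(x_i, e, \tau)$, where it is at least $-Cr\delta$.
In both cases $x_j - x_i = re + O(\tau r)$. Thus
$$
\big| |v|^2 - 2r \ip{v}{e} \big| \le Cr (\delta + \tau |v|).
$$
Subtracting these estimates for two directions gives $|\ip{v}{e - e'}| \le C(\delta + \tau|v|)$.
A spherical cap does not lie in a hyperplane, so the supremum of the left side over $e, e'$ is at least $c|v|$.
Since $\tau = o(1)$, the lemma follows.
\end{proof}

This lemma lets accuracy spread outward from the center of a patch. For $o$ with $B(o,20r) \subset Q$, define
$$
\Omega_0 = B(o, r/2), \quad \Omega_1 = \{ x :\; 0.6r \le |x - o| \le 1.4r \}, \quad
\Omega_t = Q \cap B\big(o, (1 + t/2) r\big) \text{ for } t \ge 2.
$$
A patch contains all vertices in $\Omega_{2T-3}$ and lies in $\Omega_{2T-2}$. For $1 \le t \le 2T-2$,
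\begin{equation} \label{eq:spread}
\text{every $x \in \Omega_t$ admits a unit vector $e_0$ with } B(x + re_0, r/T) \subset \Omega_{t-1}.
\end{equation}
Indeed, if $t \ge 2$ and $|x - o| \le 2r$, choose $e_0$ so that $|x + re_0 - o| = r$.
In all other cases let $e_0$ point toward $o$; the ball then lies in $Q$ by convexity.

\subsection{Step 2: Control of the tails}

For a unit vector $e$, call an ordered pair of vertices $(i,j)$ an {\em $e$-arrow} if
$$
x_j \in \Sin(x_i, e, \theta) \cup \Sout(x_i, -e, \theta).
$$
In either case, moving $j$ appreciably in the direction $e$ while $i$ stays in place would flip the bit $\omega_{ij}$.

We will use the decay of the Fourier transform of a smooth measure on the sphere \cite[Chapter~VIII, \S 3]{Stein}:
for some $N = N(d)$,
\begin{equation} \label{eq:fourier}
|\widehat{\chi \sigma}(\xi)| \le C \|\chi\|_{C^N} (1 + |\xi|)^{-(d-1)/2}.
\end{equation}

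\begin{lemma}[Directed paths] \label{lem:paths}
  Fix a unit vector $e$, and let $m = \lceil \log n \rceil$. With high probability the following holds.
  Whenever $i \ne j$ are vertices with $|x_i - x_j| \le \tau r$ and $B(x_i, 2r) \subset Q$,
  there is a path of $2m$ consecutive $e$-arrows from $i$ to $j$ inside $B(x_i, 2r)$.
\end{lemma}

\begin{proof}
By the Mecke formula, it suffices to add two fixed points $x, x'$ as above to the Poisson process and to show that
a path from $x$ to $x'$ exists with probability at least $1 - \exp(-\log^2 n)$.

Choose a smooth probability density $\chi$ on the sphere, supported within $\theta$ of $e$,
with $\|\chi\|_\infty \le C\theta^{1-d}$ and $\|\chi\|_{C^N} \le \theta^{-C}$.
Consider a walk with $2m$ independent steps. The odd steps are $tf$, with $f \sim \chi$ and $t$ uniform in $(r - \eta, r]$.
The even steps are $-tf$, with $f \sim \chi$ and $t$ uniform in $(r, r + \eta]$.
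Since $m\theta = o(1)$, the walk never gets farther than $2r$ from its start.
Let $k_s$ be the density of step $s$, and for a set $I$ of steps let $k_I$ be the density of their sum. Then
\begin{equation} \label{eq:short sums}
\|k_I\|_\infty \le 1/V \quad \text{for } I \ne \emptyset, \qquad \text{where } V = c\, \eta (r\theta)^{d-1}.
\end{equation}
Since $7(d-1)/2 > d+1$, Fourier inversion and \eqref{eq:fourier} give
\begin{equation} \label{eq:long sums}
\|k_I\|_\infty + r \|\nabla k_I\|_\infty \le R\, r^{-d} \quad \text{for } |I| \ge 7, \qquad \text{where } R = \theta^{-C}.
\end{equation}
Estimate \eqref{eq:long sums} also holds if the steps have length exactly $r$, and $R$ does not depend on $C_1$ or $C_2$.

Split the Poisson process into $2m-1$ independent processes $\Pi_s$ of intensity $\lambda = 1/(2m-1)$.
With $z_0 = x$ and $z_{2m} = x'$, define
$$
F = \lambda^{-(2m-1)} \sum_{z_1 \in \Pi_1, \ldots, z_{2m-1} \in \Pi_{2m-1}} \; \prod_{s=1}^{2m} k_s(z_s - z_{s-1}).
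$$
If $F > 0$, the required path exists.

{\em The mean.} The number $\E F$ is the density of the sum of all steps at $x' - x$.
Suppose first that all steps have length exactly $r$. Their sum is then $Y - Y'$, where $Y, Y'$ are independent and have
the same density $g$, supported in a ball of radius $r$. The density of $Y - Y'$ at zero is
$\int g^2 \ge c r^{-d}$ by the Cauchy--Schwarz inequality.
Restoring the lengths of the odd steps moves their sum by at most $m\eta$.
By \eqref{eq:long sums} for the even steps, this changes the density by at most $m \eta R r^{-d-1}$.
We restore the even steps in the same way, and then move from $0$ to $x' - x$. By the choice of $C_1$ and $C_3$,
$$
\E F \ge c r^{-d} - R r^{-d-1} (2m\eta + \tau r) \ge c r^{-d}/2.
$$

{\em The variance.} Sort the pairs of paths by the set $J \subset \{1, \ldots, 2m-1\}$ of times at which they share a point.
This set cuts the steps into intervals $I_0, \ldots, I_{|J|}$. The case $J = \emptyset$ contributes $(\E F)^2$ to $\E F^2$, so
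$$
\Var F = \sum_{J \ne \emptyset} \lambda^{-|J|} \big( k_{I_0}^2 * \cdots * k_{I_{|J|}}^2 \big)(x' - x).
$$
Bound the factor of a longest interval by its supremum, and each other factor by its integral, which is at most $1/V$ by \eqref{eq:short sums}.
If the longest interval has at least seven steps, the supremum is at most $R^2 r^{-2d}$.
Otherwise it is at most one, and $|J| \ge m/4$. There are at most $(2m)^s$ sets $J$ of size $s$. Hence
$$
\Var F \le R^2 r^{-2d} \sum_{s \ge 1} \Big( \frac{4m^2}{V} \Big)^s + \sum_{s \ge m/4} \Big( \frac{4m^2}{V} \Big)^s
\le \frac{C m^2 R^2}{V}\, r^{-2d}.
$$
Here we used that $4m^2/V \le 1/\log n$, so the second sum is smaller than any power of $1/n$, while $r^d \le n$.
If $C_2$ is large, then $(\E F)^2 / \Var F \ge \log^2 n$, and Lemma~\ref{lem:janson} completes the proof.
\end{proof}

\subsection{Step 3: Rigidity of the centers}

\begin{lemma}[Fields that nearly preserve unit distance] \label{lem:center}
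  For every $\e > 0$ there is $\e' > 0$ with the following property.
  Let $u : B(0,16) \to \R^d$ be a Borel map with $|u| \le 1$, and suppose that
  $$
  |\ip{e}{u(p+e) - u(p)}| \le \e' \quad \text{whenever } |e| = 1 \text{ and } p, p+e \in B(0,16).
  $$
  Then there are a skew-symmetric matrix $E$ and a vector $v$ such that $|u(p) - Ep - v| \le \e$ on $B(0,1)$.
\end{lemma}

\begin{proof}
Since $d \int e e^{\mathsf T} \, d\sigma(e) = I$, the hypothesis gives
$u(p) = d \int e e^{\mathsf T} u(p+e) \, d\sigma(e) + O(\e')$ for $|p| \le 15$.
Extend $u$ by zero and iterate this identity twelve times. We obtain the decomposition into a center and a tail,
$$
u = \KK * u + O(\e') \quad \text{on } B(0,4),
$$
where $\KK$ is a fixed, compactly supported, matrix valued measure.
By \eqref{eq:fourier} and the inequality $6(d-1) > d+3$, it has a density of class $C^3$.
So the centers $\KK * u$ are bounded in $C^3$.
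If the lemma failed, the Arzel\`a--Ascoli theorem would provide counterexamples, with $\e' \to 0$, that converge
uniformly on $B(0,4)$ to a $C^2$ field $u$ satisfying
\begin{equation} \label{eq:exact}
\ip{e}{u(p+e) - u(p)} = 0.
\end{equation}
It remains to show that such a field has the form $Ep + v$ on $B(0,1)$.

Fix $|p| < 3$, and write the Jacobian as $u'(p) = S + E$ with $S$ symmetric and $E$ skew-symmetric.
Differentiating \eqref{eq:exact} in $p$ gives $u'(p+e)^{\mathsf T} e = u'(p)^{\mathsf T} e$.
Differentiating it in $e$ along a direction $f \perp e$ then gives
$\ip{f}{u(p+e) - u(p)} = -\ip{f}{(S - E) e}$. Together with \eqref{eq:exact}, this means that
\begin{equation} \label{eq:sphere}
u(p+e) - u(p) = Ee - Se + \ip{e}{Se} e.
\end{equation}
For orthonormal $f, g$, the unit vectors $e_\pm = (\sqrt{3} f \pm g)/2$ differ by $g$.
Apply \eqref{eq:exact} to the points $p + e_-$ and $p + e_+$, and substitute \eqref{eq:sphere}. The result is
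$\frac34 (\ip{f}{Sf} - \ip{g}{Sg}) = 0$.
Thus $S$ is a multiple of the identity, and \eqref{eq:sphere} reduces to $u(p+e) = u(p) + Ee$.
Differentiating once more in $e$, we find that $\ip{f}{u'(p+e) f} = 0$ for all $f \perp e$.

Given $|q| < 2$ and any $f$, take $e \perp f$ and $p = q - e$. We conclude that $u'(q)$ is skew-symmetric.
A field with skew-symmetric Jacobian on a ball is affine, as required.
\end{proof}

\subsection{Step 4: Bounding the cell}

\begin{proof}[Proof of Theorem~\ref{thm:cell}]
Assume the event of Lemma~\ref{lem:paths} for the $2d$ signed coordinate directions.
If $y$ satisfies the box constraints of \eqref{eq:LP} and $|\tilde{y}_i - \tilde{y}_j| \ge r/2$, then
$$
0 \le |y_i - y_j| - \ip{e_{ij}}{y_i - y_j} \le C \delta_0^2 / r \le \eta.
$$
So an isometric copy of the true configuration is feasible. Moreover, every feasible $y$ satisfies
\begin{equation} \label{eq:consistent}
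|y_i - y_j| \le r + 2\eta \quad \text{if } i \sim j, \qquad |y_i - y_j| \ge r - 2\eta \quad \text{otherwise,}
\end{equation}
for all distinct $i, j \in U$. (The pairs omitted from \eqref{eq:LP} are adjacent and satisfy this trivially.)

Let $y$ be feasible and let $M = \err(y)$, so that $M \le C\delta_0 \le \theta r$.
Suppose that $M > \eta \log^2 n$, that is, $\eta < \theta M$.
After an isometry, the displacements $u_i = y_i - x_i$ satisfy $|u_i| \le M$.
If $(i,j)$ is an $e$-arrow and $f$ is the direction of $x_j - x_i$, then
$$
|y_j - y_i| - |x_j - x_i| = \ip{f}{u_j - u_i} + O(M^2/r).
$$
For an arrow into $\Sin$, the left side is at most $3\eta$ and $|f - e| \le \theta$.
For an arrow into $\Sout$, it is at least $-3\eta$ and $|f + e| \le \theta$. In both cases
\begin{equation} \label{eq:arrow}
\ip{e}{u_j - u_i} \le C \theta M.
\end{equation}
Summing \eqref{eq:arrow} along the paths of Lemma~\ref{lem:paths}, we obtain
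\begin{equation} \label{eq:oscillation}
|u_i - u_j| \le CM/\log n \quad \text{for all $i,j$ in $B(o, 17r)$ with } |x_i - x_j| \le \tau r.
\end{equation}

For $p \in B(o, 16r)$, let $\bar{u}(p) = u_i$, where $i$ is the vertex nearest to $p$.
Let $e$ be a unit vector with $p + re \in B(o, 16r)$.
By \eqref{eq:shells} there are vertices $j$ in $\Sin(x_i, e, \tau/4)$ and $j'$ in $\Sout(x_i, e, \tau/4)$.
Then $(i,j)$ is an $e$-arrow, $(i,j')$ is a $(-e)$-arrow, and both $j$ and $j'$ are within $\tau r$ of the vertex nearest to $p + re$.
By \eqref{eq:arrow} and \eqref{eq:oscillation},
$$
|\ip{e}{\bar{u}(p + re) - \bar{u}(p)}| \le CM/\log n.
$$
Lemma~\ref{lem:center}, applied to $p \mapsto \bar{u}(o + rp)/M$, gives a skew-symmetric $E$ and a vector $v$, both of norm $O(M)$, such that
$u_i = E(x_i - o)/r + v + o(M)$ for the vertices in $B(o,r)$.
On this ball, the map $x \mapsto x + E(x - o)/r + v$ is within $O(M^2/r) = o(M)$ of the isometry $\Psi x = o + v + \exp(E/r)(x - o)$.
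Therefore $|\Psi^{-1} y_i - x_i| = o(M)$ for all vertices in $\Omega_0$.

Suppose that this bound holds in $\Omega_{t-1}$, and let $i \in U$ lie in $\Omega_t$.
By \eqref{eq:spread} and \eqref{eq:consistent}, Lemma~\ref{lem:one} applies to $p = \Psi^{-1} y_i$ with $\delta = 2\eta + o(M) = o(M)$.
So the bound holds for $i$ as well. After $2T-2$ steps it holds on all of $U$, which contradicts $\err(y) = M$.
\end{proof}

\subsection{Step 5: Finding the rough positions}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Call a vertex {\em deep} if all vertices within $22$ hops of it have degree at least $\frac34 \vol B(0,r)$.
By Lemma~\ref{lem:counting}, every vertex at distance at least $23r$ from $\partial Q$ is deep.
A vertex within $20r$ of $\partial Q$ is not, since in $22$ hops it reaches a vertex within $\log n$ of $\partial Q$,
whose degree is at most $(\frac12 + o(1)) \vol B(0,r)$.
Since $L \ge 50r$, every vertex $a$ has a deep vertex $z$ within $H$ hops. Choose one, and let $o = x_z$. Then $B(o,20r) \subset Q$.

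Two balls of radius $r$ whose centers are $tr$ apart intersect in volume $r^d \phi(t)$, where $\phi$ is non-increasing
and $\phi' \le -c$ on $[0, 1.9]$. By Lemma~\ref{lem:counting}, the number of common neighbors therefore
determines any distance up to $1.5r$ between vertices in $B(o,r)$, with error $O(r^{1-d/2} \sqrt{\log n})$.
Apply Lemma~\ref{lem:trilateration} to $z$ and those of its neighbors whose estimated distance from $z$ is at most $0.6r$.
We get a chart $\tilde{y}$ that covers all vertices in $\Omega_0$ and has error at most $\delta = C r^{1-d/2} \sqrt{\log n}$.
Note that $\delta \ge \eta$. For the analysis, assume that the aligning isometry is the identity.

We enlarge this chart in $2T-2$ rounds. In each round, take a $\delta$-net of polynomial size in $B(\tilde{y}_z, 3Tr)$.
For each unplaced vertex $i$ within $2T$ hops of $z$, list the points $p$ of the net such that
$|p - \tilde{y}_j| \le r + 2\delta$ for all placed $j \sim i$, and $|p - \tilde{y}_j| \ge r - 2\delta$ for all other placed $j$.
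The list contains a point within $\delta$ of $x_i$. If its diameter is at most $C\delta$, place $i$ at one of its points.
At the end of the round, replace $\delta$ by $(C+1)\delta$, which bounds the new error.
If $C$ is large, then by Lemma~\ref{lem:one} and \eqref{eq:spread} all vertices in $\Omega_t$ are placed after round $t$.
The final error is at most $\delta_0$.

The placed vertices with $|\tilde{y}_i - \tilde{y}_z| \le (T - \frac14) r$ form a patch $U$, and $U$ contains all vertices in $B(x_a, r)$.
Solve \eqref{eq:LP}. Put $D(a,b) = |y_a - y_b|$ for $b \in U$, and $D(a,b) = \infty$ otherwise.
Only vertices within $O(1)$ hops of $a$ were used, and Theorem~\ref{thm:cell} gives the accuracy.
\end{proof}

\section{Cancellation of errors across scales} \label{sec:cancellation}

In this section we prove Theorem~\ref{thm:extend}. We first describe the new estimator. Set
$$
s = \ell/3, \qquad w = \ell^{2/3}, \qquad \rho = 2K\ell.
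$$
Fix a vertex $a$, and compute the chart $y$ of Lemma~\ref{lem:crude}.
The vertices $z$ of the chart with $|y_z - y_a| \le \rho$ form the set $\Lambda$ of {\em landmarks}.

For $b, z \in \Lambda$, let $e$ be the direction of $y_z - y_b$, and let $J = \max(1, \lfloor |y_z - y_b|/s \rfloor)$.
Along the segment from $y_b$ to $y_z$ we form the clusters
$$
V_0 = \{b\}, \qquad V_t = \{ i :\; |y_i - (y_b + tse)| \le w \} \text{ for } 0 < t < J, \qquad V_J = \{z\},
$$
and correct the length of the segment by
\begin{equation} \label{eq:path sum}
\widetilde{D}(b,z) = |y_b - y_z| + \sum_{t=1}^J \; \avg_{i \in V_{t-1},\, j \in V_t} \big( D(i,j) - |y_i - y_j| \big).
\end{equation}
Then we average over the landmarks. With $\bar{y} = \avg_{z \in \Lambda} y_z$ and $g_z = (y_z - \bar{y})/\rho$, define
\begin{equation} \label{eq:mds}
v_b = -\frac{1}{2\rho} \avg_{z \in \Lambda} g_z \widetilde{D}(b,z)^2, \qquad
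\Sigma = \frac{1}{\rho} \avg_{z \in \Lambda} v_z g_z^{\mathsf T}, \qquad
D'(a,b) = \ip{v_a - v_b}{\Sigma^{-1} (v_a - v_b)}^{1/2}.
\end{equation}
For $b \notin \Lambda$ put $D'(a,b) = \infty$.
These values depend only on the marked graph within $(CK + A)\ell/r$ hops of $a$.
This is at most $AK\ell/r$ if $A \ge 2C$, so $D'$ is a local estimator of range $K\ell$.

The output is homogeneous of degree one in $(D, y, s, w, \rho)$, and it does not change if $y$ is moved by an isometry.
For the analysis we divide these five quantities by $\kappa$ and keep their names. The numbers $s, w, \rho$ remain deterministic.
When $D$ succeeds, we may thus assume that
\begin{equation} \label{eq:normalized}
\big| D(i,j) - |x_i - x_j| \big| \le 2\e \ \text{ if } |x_i - x_j| \le \ell, \qquad |y_i - x_i| \le \delta := K^C \e.
\end{equation}
Divide $Q$ into equal cubic cells of side $h \asymp \ell^{1/3}$, and let $\GG$ be the set of their centers.
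Since $\e \le \ell^{1/6}$, a small enough $c_1$ ensures that
\begin{equation} \label{eq:room}
\delta \le h, \qquad K \delta w/\ell \le \e, \qquad K h/w \le 1, \qquad K \le \sqrt{h}.
\end{equation}

The clusters in \eqref{eq:path sum} depend on the very errors that we wish to average.
So we first consider paths in deterministic position.
Let $\xi_{ij}$ be $D(i,j) - |x_i - x_j|$ truncated to $[-2\e, 2\e]$. For $p, q \in Q$ with $|p - q| = s$, let
$$
Z(p,q) = \avg_{x_i \in B(p,w),\; x_j \in B(q,w)} \xi_{ij},
$$
where an empty average is zero. This variable is defined whether or not $D$ succeeds,
and it depends only on the marked points in $B(p, (A+1)\ell)$.
Since $D$ sees only the graph, $\E Z(p,q)$ has the same value $\beta$ for all pairs such that this ball lies in $Q$.
(If there is no such pair, put $\beta = 0$.) Note that $|\beta| \le 2\e$.
For arbitrary $p, q \in Q$, let $p_t$ be the point of the segment $[p,q]$ at distance $ts$ from $p$, and define
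$$
W(p,q) = \sum_{t=1}^{\lfloor |q-p|/s \rfloor} \big( Z(p_{t-1}, p_t) - \beta \big).
$$

\begin{lemma}[Averaging over a fan] \label{lem:fan}
  Fix $p, p' \in \GG$ with $|p - p'| \le 2\rho$. Let $\GG' = \GG \cap B(p', \rho)$, and fix numbers $|\mu_q| \le 1$.
  With probability at least $1 - n^{-6}$,
  $$
  \Big| \avg_{q \in \GG'} \mu_q W(p,q) \Big| \le C \e \log n.
  $$
\end{lemma}

\begin{proof}
Divide $Q$ into equal cubic blocks of side $\asymp \ell$. The marked points in different blocks are independent.
Say that a term $Z(p_{t-1}, p_t)$ is {\em near} a block if $p_{t-1}$ is within $(A+1)\ell$ of it. Other terms do not depend on that block.

Consider a block at distance $k\ell$ from $p$. We may assume that $k \le CK$, since otherwise no term is near it.
Each segment $[p,q]$ has $O(1)$ terms near the block. If it has any, then $q$ lies in a cone with apex $p$,
aperture $O(1/(1+k))$ and length $O(\rho)$. The $O(h)$-neighborhood of this cone has volume $O(\rho^d (1+k)^{1-d})$,
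while $|\GG'| \asymp (\rho/h)^d$. So the terms near the block have total weight $O((1+k)^{1-d})$ in our average,
and they contribute $O(\e (1+k)^{1-d})$ in absolute value.

There are $O((1+k)^d)$ blocks within distance $k\ell$ of $p$. Summing over dyadic ranges of $k$ and using $d \ge 2$,
we see that the squares of these contributions add up to $O(\e^2 \log n)$.
By \eqref{eq:bounded differences}, the average is within $C\e \log n$ of its mean with probability at least $1 - n^{-6}$.

A term $Z - \beta$ has mean zero unless it is near a block that touches $\partial Q$.
There are $O((1+k)^{d-1})$ such blocks within distance $k\ell$ of $p$.
Each dyadic range of $k$ therefore contributes $O(\e)$ to the mean, and the mean is $O(\e \log n)$.
\end{proof}

\begin{lemma}[Path sums] \label{lem:path sums}
  Suppose that $D$ succeeds. Let $b, z \in \Lambda$, and let $p, q \in \GG$ be the centers of the cells of $x_b, x_z$. Then
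  $$
  \widetilde{D}(b,z) = (1 + \beta/s) |x_b - x_z| + W(p,q) + O(\e).
  $$
\end{lemma}

\begin{proof}
All pairs in \eqref{eq:path sum} are at distance at most $2s + 2w + 2\delta \le \ell$, so \eqref{eq:normalized} applies to them.
If $J = 1$, then $\widetilde{D}(b,z) = D(b,z)$ and $W(p,q) = O(\e)$, and the claim is clear.

Let $J \ge 2$, and put $u_i = y_i - x_i$. For $i \in V_{t-1}$ and $j \in V_t$, the vector $y_j - y_i$ has length $\asymp \ell$
and direction $e + O(w/\ell)$. Hence
$$
|y_i - y_j| - |x_i - x_j| = \ip{e}{u_j - u_i} + O(\delta w/\ell),
$$
and the same holds for the pair $(b,z)$. When we substitute this into \eqref{eq:path sum}, the terms in $u$ telescope and cancel.
By \eqref{eq:room},
$$
\widetilde{D}(b,z) = |x_b - x_z| + \sum_{t=1}^J \; \avg_{i \in V_{t-1},\, j \in V_t} \xi_{ij} + O(\e).
$$
For $0 < t < J$, the point $y_b + tse$ is within $O(h)$ of $p_t$. By Lemma~\ref{lem:counting}, the ball $B(p_t, w)$ contains
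$\asymp w^d$ vertices, and their set differs from $V_t$ in $O(h w^{d-1})$ vertices.
So for $1 < t < J$ the $t$-th average equals $Z(p_{t-1}, p_t) + O(\e h/w)$. These errors add up to $O(\e)$ by \eqref{eq:room}.
Only $O(1)$ terms of this sum or of $W(p,q)$ remain unmatched, and each is $O(\e)$.
Finally, $\beta \lfloor |q-p|/s \rfloor = \beta |x_b - x_z|/s + O(\e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extend}]
For $p, p'$ as in Lemma~\ref{lem:fan}, let $\bar{q}$ be the centroid of $\GG'$. There are at most $n^2$ such pairs.
Applying the lemma to each coordinate, we find that with high probability all of them satisfy
\begin{equation} \label{eq:fan}
\avg_{q \in \GG'} \; \frac{q - \bar{q}}{\rho} \cdot \frac{|q - p|}{\rho} \, W(p,q) = O(\e \log n).
\end{equation}
Assume this, and assume that $D$ succeeds. Fix $a$ and $b \in \Lambda$.
Let $q_z$ denote the center of the cell of $x_z$, and take $p = q_b$ and $p' = q_a$.

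By Lemma~\ref{lem:counting}, all cells contain the same number of vertices up to a factor $1 + O(h^{-1/2})$.
The conditions $z \in \Lambda$ and $q_z \in \GG'$ agree except in a shell of width $O(h)$.
So for a uniformly chosen landmark $z$, the law of $q_z$ is within $O(h^{-1/2})$ in total variation of the uniform law on $\GG'$.
It follows also that $g_z = (q_z - \bar{q})/\rho + O(h^{-1/2})$.
Since $W(p,q) = O(K\e)$ for all relevant $q$ and $K \le \sqrt{h}$, estimate \eqref{eq:fan} implies
\begin{equation} \label{eq:landmarks}
\avg_{z \in \Lambda} \; g_z \, \frac{|x_b - x_z|}{\rho} \, W(q_b, q_z) = O(\e \log n).
\end{equation}

Put $\lambda = 1 + \beta/s$ and $X_i = \lambda x_i$. Squaring the formula of Lemma~\ref{lem:path sums} and using $K^2 \e \le \rho$, we get
$$
\widetilde{D}(b,z)^2 = |X_b - X_z|^2 + 2\lambda |x_b - x_z| W(q_b, q_z) + O(\rho \e).
$$
The vectors $g_z$ are bounded and have mean zero. Together with \eqref{eq:landmarks}, this gives
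$$
v_b = P X_b + v_* + O(\e \log n), \qquad \text{where } P = \frac{1}{\rho} \avg_{z \in \Lambda} g_z X_z^{\mathsf T},
$$
and the vector $v_*$ does not depend on $b$.
Up to $o(1)$, the matrix $P$ is $\rho^{-2}$ times the covariance of the uniform measure on $Q \cap B(x_a, \rho)$.
This set contains a ball of radius $c\rho$, so $\|P\|$ and $\|P^{-1}\|$ are $O(1)$.
Substituting into \eqref{eq:mds}, we obtain $\Sigma = P P^{\mathsf T} + O(\rho^{-1} \e \log n)$, and hence
$$
D'(a,b) = \big( 1 + O(\rho^{-1} \e \log n) \big) \, |P^{-1}(v_a - v_b)| = \lambda |x_a - x_b| + O(\e \log n).
$$
The set $\Lambda$ contains all vertices in $B(x_a, K\ell)$. Undoing the division by $\kappa$, we see that $D'$ succeeds
with accuracy $C\e \log n$ and scale $\kappa' = \lambda \kappa = \kappa + O(\e/\ell)$.
\end{proof}

\section{The lower bound} \label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
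We return to $n$ independent points. Fix a vector $v$ of length $2c\, r^{1-d} \log n$.
Call a vertex $i$ {\em free} if $x_i + v \in Q$ and no other point lies in the symmetric difference of $B(x_i, r)$ and $B(x_i + v, r)$.
Moving a free vertex by $v$ does not change the graph.
The symmetric difference has volume $O(r^{d-1} |v|)$, which is at most $\frac15 \log n$ if $c$ is small.
So the number $N$ of free vertices has mean at least $n^{3/4}$.

Resampling one point changes $N$ by at most one plus the number of other vertices whose symmetric difference contains its old or new position.
Given these positions, that number is binomial with mean at most $\log n$.
By \eqref{eq:efron-stein}, $\Var N \le C n \log^2 n$, and so
$\P\{ N < n^{3/4}/2 \} \le C n^{-1/2} \log^2 n$.

We may assume that the estimator is deterministic. Fix a symmetry $\Phi$ of $Q$, and let $\mathcal{S} \subset Q^n$ be the set of
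configurations for which $|\Phi \hat{x}_i - x_i| < |v|/2$ for all $i$.
Let $\mathcal{S}_i$ be obtained by taking the configurations in $\mathcal{S}$ in which $i$ is free, and moving $x_i$ by $v$.
The estimate does not change, so on $\mathcal{S}_i$ the vertex $i$ is the only one with error greater than $|v|/2$.
The sets $\mathcal{S}_i$ are therefore disjoint. Since translations preserve volume,
$$
\E [ N \mathbf{1}_{\mathcal{S}} ] = \sum_{i=1}^n \P(\mathcal{S}_i) \le 1.
$$
Thus $\P(\mathcal{S}) \le 2 n^{-3/4} + C n^{-1/2} \log^2 n$. A union bound over the $2^d d!$ symmetries finishes the proof.
\end{proof}

\appendix

\section{Concentration inequalities}

We use three standard inequalities.
The first is the relative Vapnik--Chervonenkis inequality, see \cite[Section~5.1]{BBL}.
If $P_N$ is the empirical measure of $N \ge 2$ independent samples from $P$, then with probability at least $1 - e^{-t}$
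all sets $F$ in a class of VC dimension $V \ge 1$ satisfy
\begin{equation} \label{eq:VC}
|P_N(F) - P(F)| \le C \big( \sqrt{P(F) \Delta} + \Delta \big), \qquad \Delta = (V \log N + t)/N.
\end{equation}
For the other two, see \cite[Theorems~6.2 and 3.1]{BLM}. Let $F$ be a square integrable function of independent random elements,
and let $F_k$ be its value after the $k$-th element is resampled. If always $|F - F_k| \le b_k$, then
\begin{equation} \label{eq:bounded differences}
\P\{ |F - \E F| > t \} \le 2 \exp \Big( -2t^2 \Big/ \sum_k b_k^2 \Big).
\end{equation}
In any case,
\begin{equation} \label{eq:efron-stein}
\Var F \le \frac12 \sum_k \E (F - F_k)^2.
\end{equation}

Lemma~\ref{lem:paths} also needs a weighted Poisson form of Janson's inequality \cite{Janson}. The proof is Janson's.

\begin{lemma}[Janson's inequality] \label{lem:janson}
  Let $\Pi_1, \ldots, \Pi_k$ be independent Poisson processes with finite non-atomic intensity measures, and let $\varphi \ge 0$ be bounded and measurable.
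  If $F = \sum_{z \in \Pi_1 \times \cdots \times \Pi_k} \varphi(z)$ has mean $\mu > 0$, then
  $$
  \P\{ F = 0 \} \le \exp( -\mu^2 / \Var F ).
  $$
\end{lemma}

\begin{proof}
Let $\nu$ be the product of the intensity measures, and let $Y_z$ be the increase of $F$ when each $z_s$ is added to $\Pi_s$.
For non-negative $g$, the Mecke formula \cite[Chapter~4]{LP} gives
$\E[F g(F)] = \int \varphi(z)\, \E g(F + Y_z) \, d\nu(z)$.
In particular $\Var F = \int \varphi(z)\, \E Y_z \, d\nu(z)$.

Both $F$ and $Y_z$ are increasing functions of the processes.
By the Harris inequality \cite[Chapter~20]{LP}, bounded decreasing functions of a Poisson process are non-negatively correlated.
So for $\psi(t) = \E e^{-tF}$, two applications of Jensen's inequality yield
$$
-\psi'(t) = \int \varphi(z)\, \E \big[ e^{-tF} e^{-tY_z} \big] \, d\nu(z)
\ge \psi(t) \int \varphi(z)\, e^{-t \E Y_z} \, d\nu(z)
\ge \psi(t)\, \mu\, e^{-t \Var F/\mu}.
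$$
Divide by $\psi(t)$ and integrate over $t \ge 0$. The claim follows since $\psi(t) \to \P\{F = 0\}$ as $t \to \infty$.
\end{proof}

\end{document}
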